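\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\def\h{\mathcal H}

\title{A short proof of the Erd\H{o}s--Gallai theorem\\ for linear three-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai theorem was extended to linear $3$-uniform hypergraphs by Gy\H{o}ri and Salia: for $k\geq 4$, such a hypergraph with $n$ vertices and no Berge path of length $k$ has at most $\frac{k-1}{6}n$ hyperedges. We give a short, self-contained proof of their theorem in its stronger $\{2,3\}$-uniform form. In particular, we show that in a minimal counterexample a longest Berge cycle is at most one shorter than a longest Berge path. This removes the induction on $k$ and reduces the theorem to a single count.
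\end{abstract}

\section{Introduction}

One of the oldest questions of extremal graph theory asks how many edges force a path of a given length. Erd\H{o}s and Gallai~\cite{EG} showed that more than $\frac{k-1}{2}n$ edges on $n$ vertices force a path of length $k$. Disjoint copies of $K_k$ show that this is best possible whenever $k$ divides $n$. Gy\H{o}ri, Katona and Lemons~\cite{GKL} found a version for uniform hypergraphs, which we state after some definitions.

A hypergraph is \emph{$r$-uniform} if all its hyperedges have size $r$, and \emph{$\{2,3\}$-uniform} if they all have size two or three. It is \emph{linear} if any two hyperedges have at most one common vertex. Following Berge~\cite{Berge}, a \emph{Berge path} of length $k$ consists of distinct vertices $v_0,\dots,v_k$ and distinct hyperedges $h_0,\dots,h_{k-1}$ with $v_i,v_{i+1}\in h_i$ for each $i$. These are its \emph{defining} vertices and hyperedges. A \emph{Berge cycle} of length $k$ is defined in the same way, except that $v_k=v_0$. In a linear hypergraph, Berge cycles have length at least three.

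\begin{theorem}[Gy\H{o}ri, Katona and Lemons~\cite{GKL}]
An $r$-uniform hypergraph with $n$ vertices and no Berge path of length $k$ has at most $\frac{k-1}{r+1}n$ hyperedges if $r\geq k>2$, and at most $\frac nk\binom kr$ hyperedges if $k>r+1>3$.
\end{theorem}

Davoodi, Gy\H{o}ri, Methuku and Tompkins~\cite{DGMT} proved the case $k=r+1$. See~\cite{CGHMZ} for exact values, \cite{GSZ,LiLuo} for connected hypergraphs, and~\cite{FKL} for long Berge cycles. The problem for linear $3$-uniform hypergraphs, which is our subject, was solved by Gy\H{o}ri and Salia~\cite{GS}.

We use the following notation. The \emph{shadow} $\partial\h$ of a hypergraph $\h$ is the graph on $V(\h)$ in which two vertices are adjacent if some hyperedge contains both. For a graph $G$, we write $e(G)$ for its number of edges and $G[U]$ for the subgraph induced by $U$.

\section{Main results}

We give a new proof of the following theorem.

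\begin{theorem}[Gy\H{o}ri and Salia~\cite{GS}]\label{thm:uniform}
For $k\geq4$, every linear $3$-uniform hypergraph with $n$ vertices and no Berge path of length $k$ has at most $\frac{k-1}{6}n$ hyperedges.
\end{theorem}

Equality holds for disjoint unions of Steiner triple systems of order $k$, whenever these exist. As in~\cite{GS}, we prove a stronger statement, which behaves well under the deletion of vertices.

\begin{theorem}[Gy\H{o}ri and Salia~\cite{GS}]\label{thm:main}
For $k\geq4$, every linear $\{2,3\}$-uniform hypergraph $\h$ with $n$ vertices and no Berge path of length $k$ satisfies $e(\partial\h)\leq\frac{k-1}{2}n$.
\end{theorem}

Theorem~\ref{thm:uniform} follows, since each triple of a linear hypergraph contributes three edges of its own to the shadow.

\begin{remark}
Both theorems fail for $k=2$ and $k=3$, as shown by a single triple and by two triples with one common vertex, respectively.
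\end{remark}

The only earlier proof that we know is the one in~\cite{GS}. It uses induction on $k$, with a separate base case. It shows that a longest Berge cycle of a minimal counterexample has length $\ell\geq\frac{k+1}{2}$, and that no Berge path of length $k-\ell$ lies outside this cycle. The induction hypothesis covers $\ell\leq k-4$, and each of the values $\ell=k-3,\dots,k$ gets its own count.

We keep the minimal counterexample and the counting of edges around a longest cycle. The simplification has two sources. First, we run Dirac's argument~\cite{Dirac} for closing a longest path in the shadow, allowing hyperedges to repeat, and repair the cycle afterwards at a cost of at most two vertices. This gives a cycle almost as long as the path (Claim~\ref{claim:cycle}). The induction on $k$, its base case, and all cases with a shorter cycle disappear. Second, a bound on the common neighbours of consecutive vertices of the cycle (Claim~\ref{claim:common}) lets one count serve for both remaining cycle lengths.

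Some local steps are adapted from~\cite{GS}: exchanging an end of a path for the third vertex of its hyperedge, excluding a triple outside the cycle in Claim~\ref{claim:outside}, observation~\eqref{eq:attach}, and compensating for extra edges by missing chords. Similar reroutings of Berge cycles along chords were used earlier by Lu and Wang~\cite{LW}. Every step is proved in full below.

\section{Proof of Theorem~\ref{thm:main}}

Fix $k\geq4$ and put $q=\frac{k-1}{2}\geq\frac32$. Suppose that $\h$ is a counterexample with the smallest number $n$ of vertices, and let $G=\partial\h$. Edges, neighbours, adjacency $\sim$ and degrees $d(v)$ always refer to $G$. By minimality $G$ is connected, and $e(G)>qn$ gives $n\geq k+1$. Let $L\leq k-1=2q$ be the length of a longest Berge path.

If we delete a set $X$ from the vertex set and from all hyperedges, and discard hyperedges left with fewer than two vertices, we get a linear $\{2,3\}$-uniform hypergraph with shadow $G-X$ and no Berge path of length $k$. So, by minimality,
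\begin{equation}\label{eq:min}
\text{every nonempty set $X$ of vertices is incident with more than $q|X|$ edges.}
\end{equation}

Call a vertex of a path or cycle of $G$ \emph{bad} if it forms a hyperedge with its predecessor and its successor. All other vertices, including the ends of a path, are \emph{good}. Each edge lies in exactly one hyperedge, and two edges in the same hyperedge share a vertex. Thus Berge paths and Berge cycles are exactly the paths and cycles of $G$ without bad vertices. Moreover, for cycles of $G$ whose vertex set is not a hyperedge,
\begin{equation}\label{eq:repair}
\text{a cycle of length $t$ with $b$ bad vertices yields a Berge cycle of length $t-b$.}
\end{equation}
Indeed, no two bad vertices are consecutive, as this would put three consecutive edges in one hyperedge. Skip each bad vertex, using the third edge of its hyperedge. Then no hyperedge is used twice, and by linearity at least three vertices remain.

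\begin{claim}\label{claim:cycle}
There is a Berge cycle of length at least $L-1$.
\end{claim}

\begin{proof}
Suppose not. Choose a longest Berge path $P=v_0v_1\dots v_L$ with $d(v_0)+d(v_L)$ maximum. If $v_0$ has no neighbour off $P$, then it has more than $q$ neighbours on $P$, by~\eqref{eq:min}. If it has a neighbour $y$ off $P$, then $\{y,v_0,v_1\}$ is a hyperedge, since $P$ cannot be extended. So $y$ is unique, and $yv_1\dots v_L$ is also a longest Berge path, whence $d(y)\leq d(v_0)$. Applying~\eqref{eq:min} to $\{v_0,y\}$ gives $d(v_0)+d(y)\geq 2q+2$. In either case $v_0$ has at least $q$ neighbours on $P$, with equality only if $y$ exists and $d(y)=d(v_0)=q+1$. Likewise $v_L$ has at least $q$ neighbours on $P$. In particular, $L\geq2$.

Let $I=\{i: 1\leq i\leq L,\ v_{i-1}\not\sim v_L\}$, so that $|I|\leq L-q\leq q$ and $L\notin I$. If $v_0\sim v_i$ for some $i\notin I$, then
\[
v_0\dots v_{i-1}\,v_L\dots v_i\,v_0
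\]
is a cycle of length $L+1$. Its vertex set is not a hyperedge, as $P$ is a Berge path. Each of its bad vertices lies on one of the edges $v_0v_i$ and $v_{i-1}v_L$, so there are at most two, and~\eqref{eq:repair} gives a contradiction.

Hence $v_0\sim v_i$ implies $i\in I$. It follows that $|I|=q$, that the neighbours of $v_0$ on $P$ are exactly the $v_i$ with $i\in I$, and that $y$ exists and has $q$ neighbours among $v_1,\dots,v_L$. Since $1\in I$, the same argument for $yv_1\dots v_L$ shows that these too are the $v_i$ with $i\in I$.

Suppose that $i,i+1\in I$ for some $i\geq2$, and take the largest such $i$. By linearity we can write $\{v_0,y\}=\{x,x'\}$ so that $\{v_{i-1},v_i,x\}$ is not a hyperedge. On the path
\[
v_1\dots v_i\,x\,x'\,v_{i+1}\dots v_L
\]
the vertex $v_i$ is then good. So are $x$ and $x'$, since the hyperedge containing them is $\{x,x',v_1\}$, and so is $v_{i+1}$, since $i+2\notin I$. This is a Berge path of length $L+1$, which is impossible.

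Thus no two of the $q-1>0$ elements of $I\setminus\{1\}$ are consecutive, and the largest one, $j$, satisfies $j\geq2(q-1)\geq L-2$. On the cycle $v_0v_1\dots v_jv_0$, the vertex $v_0$ is good because $v_0v_1$ lies in $\{y,v_0,v_1\}$. The vertex $v_j$ is good for the same reason if $j=2$, and because $v_0\not\sim v_{j-1}$ otherwise. This is a Berge cycle of length $j+1\geq L-1$.
\end{proof}

From now on, $C=v_1\dots v_\ell v_1$ is a longest Berge cycle and $h_i$ is the hyperedge containing $v_iv_{i+1}$, with indices modulo $\ell$. Let $U$ be the set of vertices not on $C$, and put
\[
m=|U|,\qquad r=L-\ell+1.
\]
As $\ell\leq L+1<n$, the set $U$ is nonempty. A \emph{tail} is a Berge path with its first vertex on $C$ and all other vertices in $U$. The second vertex of a tail starting at $v_i$ lies in at most one of $h_{i-1}$ and $h_i$. So the tail extends from $v_i$, in one of the two directions, to a Berge path through all of $C$. Hence every tail has length at most $r$. Connectivity and Claim~\ref{claim:cycle} now give $r\in\{1,2\}$, and therefore $m\geq n-L\geq2$.

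\begin{claim}\label{claim:outside}
Every component of $G[U]$ has at most $r$ vertices.
\end{claim}

\begin{proof}
Let $K$ be the vertex set of a component, with $|K|\geq2$. By connectivity there is a path $vab$ with $v$ on $C$ and $a,b\in K$. We may take it to be a tail. Indeed, if $\{v,a,b\}$ is a hyperedge, then~\eqref{eq:min} and $2q\geq3$ show that one of $a,b$, say $a$, has a neighbour $w$ outside this hyperedge. Then $vaw$ is a tail if $w\in U$, and $wab$ is a tail otherwise.

Thus $r=2$ and $2q\geq L=\ell+1\geq4$, so all degrees are at least three by~\eqref{eq:min}. Let $g$ be the hyperedge containing $ab$. Since the tail $vab$ cannot be extended, all neighbours of $b$ in $U$ lie in $g$. So $b$ has a neighbour $v'\notin g$ on $C$, and the tail $v'ba$ shows that all neighbours of $a$ in $U$ lie in $g$. If $g$ has a third vertex $c\in U$, the tail $vac$ shows the same for $c$. Hence $K\subseteq g$, and it remains to exclude the case that $K=g$ is a triple.

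In that case, let $s_i$ be the number of neighbours of $v_i$ in $K$. For distinct $x,y\in K$,
\begin{equation}\label{eq:insert}
x\sim v_i\ \text{ and }\ y\sim v_{i+1}\quad\Longrightarrow\quad x\in h_{i-1}.
\end{equation}
Otherwise, inserting $x,y$ between $v_i$ and $v_{i+1}$ gives a cycle of length $\ell+2$ on which only $v_{i+1}$ can be bad, and~\eqref{eq:repair} contradicts the choice of $C$.

Let $s_i\geq2$. If $s_{i+1}\geq1$, then~\eqref{eq:insert} gives a vertex $x\in K\cap h_{i-1}$. Since $x\sim v_{i-1}$ and $v_i$ has another neighbour in $K$, \eqref{eq:insert} also gives $x\in h_{i-2}$, contrary to linearity. So $s_{i+1}=0$, and by symmetry $s_{i-1}=0$. If also $s_{i+2}\geq2$, we can lengthen $C$ by replacing $v_{i+1}$ with two vertices of $K$; no vertex becomes bad, as $s_{i-1}=s_{i+3}=0$. Therefore the sets $\{i-1,i,i+1\}$ with $s_i\geq2$ are pairwise disjoint, and each contributes at most three to $\sum_i s_i$. Hence $\sum_i s_i\leq\ell$. So $K$ is incident with at most $\ell+3\leq\frac32(\ell+1)\leq3q$ edges, contrary to~\eqref{eq:min}.
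\end{proof}

\begin{claim}\label{claim:common}
The vertices $v_i$ and $v_{i+1}$ have at most one common neighbour in $U\setminus h_i$.
\end{claim}

\begin{proof}
Inserting such a neighbour between $v_i$ and $v_{i+1}$ must make one of these two vertices bad, so the neighbour lies in $h_{i-1}$ or in $h_{i+1}$. If there are two such neighbours, we may thus call them $u\in h_{i-1}$ and $u'\in h_{i+1}$. Since $u,u'\notin h_i$, rerouting $C$ along $v_{i-1}\,u\,v_{i+1}\,v_i\,u'\,v_{i+2}$ gives a longer Berge cycle.
\end{proof}

We now count the edges. Let $\sigma_i$ be the number of edges between $\{v_i,v_{i+1}\}$ and $U$. By Claim~\ref{claim:common}, $\sigma_i\leq m+2$, with equality only if $h_i$ meets $U$. Let $\mu$ be the number of non-adjacent pairs of vertices of $C$. By Claim~\ref{claim:outside},
\[
Ln<2e(G)\leq \ell(\ell-1)-2\mu+\sum_{i=1}^{\ell}\sigma_i+(r-1)m.
\]
Substituting $L=\ell+r-1$ and $n=\ell+m$, we obtain
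\begin{equation}\label{eq:count}
\sum_{i=1}^{\ell}(\sigma_i-m-r)>2\mu.
\end{equation}
If $r=2$, no term is positive, a contradiction. So $r=1$, that is, $L=\ell$. The positive terms then equal $1$ and come from the indices with $\sigma_i=m+2$, which we call \emph{heavy}. Observe that for every $j$,
\begin{equation}\label{eq:attach}
\text{if $h_{j-1}$ or $h_j$ meets $U$, then all neighbours of $v_j$ in $U$ lie in $h_{j-1}\cup h_j$.}
\end{equation}
Indeed, by symmetry let $u\in h_j\cap U$. A neighbour $w\in U\setminus(h_{j-1}\cup h_j)$ of $v_j$ would give the Berge path $w\,v_jv_{j-1}\dots v_{j+1}\,u$ of length $L+1$.

\begin{claim}\label{claim:heavy}
If $i$ is heavy, then $v_i\not\sim v_{i+2}$ or $\sigma_{i+2}\leq m$.
\end{claim}

\begin{proof}
Since $h_i$ meets $U$, \eqref{eq:attach} gives $m+2=\sigma_i\leq4$. Thus $m=2$, and $U=\{u,u'\}$ with $u'\in h_i$ and $u\in h_{i-1}\cap h_{i+1}$. By linearity, $\ell\geq4$.

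Suppose that $v_i\sim v_{i+2}$ and $\sigma_{i+2}\geq3$. Reroute $C$ along
\[
v_{i-1}\,u\,v_{i+1}\,v_i\,v_{i+2},
\]
whose first three edges lie in $h_{i-1},h_{i+1},h_i$. The new cycle is longer than $C$, and only $v_{i+2}$ can be bad on it. So $h_{i+2}=\{v_i,v_{i+2},v_{i+3}\}$, which misses $U$. By~\eqref{eq:attach}, $u$ is the only neighbour of $v_{i+2}$ in $U$. Hence $v_{i+3}$ is adjacent to both $u$ and $u'$, and~\eqref{eq:attach} shows that $h_{i+3}$ misses $U$. Now reroute $C$ along
\[
v_i\,v_{i+2}\,v_{i+1}\,u'\,v_{i+3},
\]
whose first three edges lie in $h_{i+2},h_{i+1},h_i$. As $v_{i+3}\notin h_i$ and $u'\notin h_{i+3}$, this gives a Berge cycle of length $\ell+1$, a contradiction.
\end{proof}

By Claim~\ref{claim:heavy}, the term of a heavy index $i$ in~\eqref{eq:count} is cancelled by the term of $i+2$, unless $v_i\not\sim v_{i+2}$. Each non-adjacent pair equals $\{v_i,v_{i+2}\}$ for at most two indices $i$. So the left side of~\eqref{eq:count} is at most $2\mu$. This contradiction proves Theorem~\ref{thm:main}. \qed

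\section{Concluding Remarks}

The last estimate of the proof has no room to spare. The Pasch configuration, with triples $abc$, $ab'c'$, $a'bc'$ and $a'b'c$, attains the bound of Theorem~\ref{thm:main} for $k=5$. It has $L=\ell=4$ and $m=\mu=2$, and all four indices are heavy, so both sides of~\eqref{eq:count} equal $4$.

The proof relies on the fact that a hyperedge can repeat only on consecutive edges of a path, so that each repetition costs a single vertex in~\eqref{eq:repair}. This fails for hyperedges of size four or more, and higher uniformities would need a further idea.

\end{document}
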